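\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\bbB{\mathbb B}
\newcommand\bbC{\mathbb C}
\newcommand\bbD{\mathbb D}
\newcommand\bbG{\mathbb G}
\newcommand\bbH{\mathbb H}
\newcommand\bbK{\mathbb K}
\newcommand\cK{\mathcal K}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\sC{\mathsf C}
\newcommand\sD{\mathsf D}
\newcommand\w{\vartheta}
\newcommand\eps{\varepsilon}
\newcommand\dd{\,\mathrm d}
\newcommand\GC{\Gamma_{\rm C}}
\newcommand\GD{\Gamma_{\rm D}}
\newcommand\GN{\Gamma_{\rm N}}
\newcommand\SC{\Sigma_{\rm C}}
\newcommand\nC{\nu_{\rm C}}
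\newcommand\cv{c_{\rm v}}
\newcommand\JUMP[1]{[\![#1]\!]}
\newcommand\weakto{\rightharpoonup}
\newcommand\weaksto{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mixed-mode delamination with inertia and unilateral contact]
{Mixed-mode delamination with inertia and unilateral contact:
energy conservation and the sharp range of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two heat-conducting Kelvin--Voigt bodies are joined by an adhesive which
debonds rate-independently, at a cost depending on the mixity of opening and
shearing. We prove that energy-conserving weak solutions exist when inertia and
Signorini contact act together, and without the hyperstresses used by Rossi and
Roub\'\i\v cek. The main tool is that impacts dissipate no energy: on a bounded
Lipschitz domain, every weak solution of the dynamic Signorini problem for a
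Kelvin--Voigt body obeys the energy identity. Our thermal growth condition is
sharp. For a heat capacity of order $\theta^{\omega-1}$ and a conductivity of
order $\theta^\kappa$, with $\kappa\ge0$ and $1\le\omega<3\kappa+3$, solutions
with square-integrable stress exist for all finite-energy data if and only if
$2\omega+3\kappa>3$. With hyperstresses, this last condition is not needed.

\noindent{\bf AMS Subject Classification:} 74M15; 74F05; 35L86; 35A01.

\noindent{\bf Key words:} Adhesive contact; Signorini conditions; impact;
thermo-visco-elasticity; energetic solution; nonexistence.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

An adhesive joint usually resists shearing (Mode II) better than opening
(Mode I). Engineering models therefore let the energy needed for debonding
depend on the displacement jump $\JUMP u$ across the joint, typically through
\begin{equation}\label{mixity}
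a=a_0+a_1,\qquad a_0=a_{\rm I},\qquad
a_1(\JUMP u)=a_{\rm I}\tan^2\big((1{-}\lambda)\psi_{\rm G}(\JUMP u)\big),
\end{equation}
where $a_{\rm I}>0$, $0<\lambda<1$, and $\psi_{\rm G}\in[0,\pi/2]$ is the
mode-mixity angle \cite{HS}. The part $a_0$ is stored in the new surface, and
the part $a_1$ becomes heat. We study this process between two visco-elastic
bodies with thermal expansion. The state of the adhesive is described by
Fr\'emond's variable $z\in[0,1]$, which can only decrease and evolves
rate-independently.

The model is due to Rossi and Roub\'\i\v cek \cite{RR2}, building on
\cite{RR1}. Their main theorem provides \emph{energetic solutions}, that is,
weak solutions conserving the total energy. It has three essential
restrictions.
\begin{enumerate}
\item[(a)] The material is non-simple. Elastic and viscous \emph{hyperstresses}
are added, which make the momentum equation of fourth order.
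\item[(b)] If the mass density $\varrho$ is positive, the admissible jumps must
form a linear space. Thus inertia and the Signorini non-penetration condition
cannot both be present.
\item[(c)] The heat capacity grows at least like $\theta^{\omega-1}$ with
$\omega>6/5$.
\end{enumerate}

Later work has relaxed these restrictions at the cost of other features.
Kru\v z\'\i k, Panagiotopoulos and Roub\'\i\v cek \cite{KPR} avoid (a) in the
isothermal quasistatic case, with a super-quadratic elastic energy and an
energy inequality. Roub\'\i\v cek \cite{Rou19} treats simple materials with
inertia and heat, but with normal compliance or bilateral contact. Isothermal
weak solutions with inertia and a unilateral constraint were constructed by
Scala and Schimperna \cite{SS}, who obtain an energy inequality, and by Scala
\cite{Sca} for a rate-independent flow rule.

Behind (b) lies a question that arises already without adhesive or heat: does a
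Kelvin--Voigt body lose energy in an impact, beyond what viscosity dissipates?
Petrov and Schatzman \cite{PS02} showed that it does not on a half-line; see
\cite{PS09} for existence on a half-space. Ahn and Stewart \cite{AS} found
numerical evidence for the same answer. A general proof was published by
Stewart, who later reported that it has a crucial flaw \cite{Ste09}. For
bounded domains the problem is listed as open in \cite[Remark 2.6]{RT}, and we
know of no later solution.

We settle this question in Theorem~\ref{th:energy}: \emph{every} weak solution
satisfies the energy identity, in any dimension and for any convex constraint
acting only on the boundary. This leads to our main result,
Theorem~\ref{th:exist}, which removes (a) and (b) simultaneously. It also
dispenses with the convexity of the adhesive energy and with a positive lower
bound on $a_1$, and it admits \eqref{mixity} without regularizing the angle.

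As for (c), we show that it is unnecessary in the model with hyperstresses,
where a constant heat capacity is allowed. For simple materials it is exactly
the right condition: by Theorem~\ref{th:non}, for $1\le\omega\le6/5$ there are
finite-energy data with no energetic solution on any time interval. Both
statements belong to a two-parameter family in which the growth of the
conductivity also varies (Corollary~\ref{cor}). For a constant conductivity the
threshold is $\omega>3/2$, the sufficient condition found in \cite{Rou09} for
the problem without contact; see also \cite{BlG}. Below the threshold, Winkler
\cite{Win} has recently constructed generalized solutions of the problem
without contact, which satisfy inequalities in place of the heat equation and
the energy balance. Our result shows that some weakening of the solution
concept is unavoidable there. It concerns unbounded data; whether bounded data
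admit energetic solutions below the threshold is not decided here.

The proof of the energy identity compares a solution with its own forward and
backward time shifts. This determines the energy up to the error
$\tau^{-1}\|\dot u(\cdot+\tau)-\dot u\|_{L^2}^2$, and the equation in the
\emph{interior} alone forces this error to vanish. The ingredients have
precedents. Two-sided difference quotients appear in Stewart's differentiation
lemmas \cite{Ste07}, half-order time regularity of the velocity is a familiar
tool in dynamic contact \cite{EJK}, and the error term resembles the one in
Onsager's problem \cite{CET}. From \cite{Rou10,RR1,RR2} we take the enthalpy
transformation, the coupled use of the Boccardo--Gallou\"et estimate
\cite{BG}, and the derivation of strong convergence from the mechanical energy
equality. The nonexistence proof uses singular test functions, in the
tradition of \cite{BF}.

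The paper is arranged as follows. Section~\ref{sec-model} recalls the model,
Section~\ref{sec-weak} defines its solutions, and Section~\ref{sec-main} states
the results. The energy identity is proved in Section~\ref{sec-energy}.
Section~\ref{sec-approx} introduces and estimates a regularized problem, whose
limit is taken in Section~\ref{sec-limit}. Nonexistence is proved in
Section~\ref{sec-non}.

\section{The model and its energetics}\label{sec-model}

A bounded Lipschitz domain $\Omega\subset\R^3$ is divided by an interface $\GC$
into two Lipschitz domains $\Omega_+$ and $\Omega_-$. Its boundary consists of
a Dirichlet part $\GD$ and a Neumann part $\GN$, and has outer normal $\nu$.
The unit normal $\nC$ to $\GC$ points into $\Omega_+$. We write
\[
O:=\Omega_+\cup\Omega_-,\qquad Q:=(0,T)\times O,\qquad \SC:=(0,T)\times\GC,
\]
and $\JUMP u:=u^+-u^-$ for the difference of the traces on $\GC$. The unknowns
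are the displacement $u$, the delamination variable $z$ and the absolute
temperature $\theta$. Throughout,
\[
v:=\dot u,\qquad j:=\JUMP u,\qquad e(u):=\tfrac12(\nabla u+\nabla u^\top).
\]
The jump is confined to closed convex cones $K(x)\subset\R^3$, $x\in\GC$.
Signorini contact is the choice $K(x)=\{j:\ j\cdot\nC(x)\ge0\}$. The adhesive
stores the energy $z\alpha_0(j)$, the standard example being
$\alpha_0(j)=\frac12\mathbb Aj\cdot j-a_0(j)$ with a positive definite matrix
$\mathbb A$.

\smallskip\noindent\textbf{Classical formulation.}
For a simple material the stress is $\sigma=\bbD e(v)+\bbC e(u)-\bbB\theta$,
and the system reads
\begin{subequations}\label{classical}
\begin{align}
&\varrho\ddot u-\Div\sigma=F&&\text{in }O,\\
&\cv(\theta)\dot\theta-\Div(\bbK\nabla\theta)
=\bbD e(v){:}e(v)-\theta\bbB{:}e(v)&&\text{in }O,\\
&u=0\ \text{ on }\GD,\qquad\sigma\nu=f\ \text{ on }\GN,\qquad
\bbK\nabla\theta\cdot\nu=g&&\text{on }\partial\Omega,\\
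&\JUMP\sigma\nC=0,\qquad \sigma\nC\in z\alpha_0'(j)+\partial I_K(j)
&&\text{on }\GC,\\
&\partial I_{(-\infty,0]}(\dot z)+\partial I_{[0,1]}(z)+\alpha_0(j)-a_1(j)\ni0
&&\text{on }\GC,\\
&(\bbK\nabla\theta)^\pm\cdot\nC=\eta(j,z)\JUMP\theta\mp\tfrac12a_1(j)|\dot z|
&&\text{on }\GC.
\end{align}
\end{subequations}
Here $\varrho\ge0$ is a constant, $\cv$ is the heat capacity,
$\bbK=\bbK(e(u),\theta)$ the conductivity, $\eta$ the heat-transfer
coefficient, and $I$ denotes indicator functions. The constant tensors
$\bbC,\bbD$ are symmetric and positive definite on symmetric matrices, and
$\bbB$ is a constant symmetric matrix. For the derivation see \cite{RR1,RR2}.

\smallskip\noindent\textbf{Stored and dissipated energy.}
To cover the model of \cite{RR2} as well, we introduce the symmetric forms
\begin{align*}
\sC(u,\varphi)&:=\int_O\bbC e(u){:}e(\varphi)
+\bbH\nabla e(u)\,\vdots\,\nabla e(\varphi)\dd x,\\
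\sD(v,\varphi)&:=\int_O\bbD e(v){:}e(\varphi)
+\bbG\nabla e(v)\,\vdots\,\nabla e(\varphi)\dd x,
\end{align*}
and distinguish two cases by an index $m$:
\begin{itemize}
\item[] $m=1$ (simple material): $\bbG=\bbH=0$;
\item[] $m=2$ (hyperstresses): $\bbG$ is positive definite and $\bbH$ is
positive semidefinite.
\end{itemize}
The stored energy and the bulk heat production are
\begin{align}
\Phi(u,z)&:=\frac12\sC(u,u)+\int_{\GC}z\alpha_0(j)\dd S,\nonumber\\
R(v,\theta)&:=\bbD e(v){:}e(v)+\bbG\nabla e(v)\,\vdots\,\nabla e(v)
-\theta\bbB{:}e(v).\label{R}
\end{align}
By Young's inequality, $R(v,\theta)\ge-C_*\theta^2$ for a constant $C_*>0$.

\section{Enthalpy transformation and energetic solutions}\label{sec-weak}

As in \cite{RR2}, the temperature is replaced by the enthalpy $\w$:
\[
\w=h(\theta):=\int_0^\theta\cv(s)\dd s,\qquad\Theta:=h^{-1},\qquad
\cK(e,\w):=\frac{\bbK(e,\Theta(\w))}{\cv(\Theta(\w))}.
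\]
From now on $\theta$ stands for $\Theta(\w)$. We shall assume that $\cK$ is of
order $(1+\w)^{\mu-1}$ with some $\mu>1/3$, and put
\[
r_*:=\frac{3\mu+2}{3\mu+1}\in\Big(1,\frac32\Big),\qquad p_1:=2,\qquad
p_2:=\frac65 .
\]

\noindent\textbf{Functional setup.}
A function space on $O$ is the product of the corresponding spaces on
$\Omega_\pm$. We let $\mathcal M$ be the dual of
$C(\overline\Omega_+)\times C(\overline\Omega_-)$, and
\begin{gather*}
H:=L^2(O;\R^3),\qquad V:=\{u\in H^m(O;\R^3):\ u=0\text{ on }\GD\},\\
\cC_\Gamma:=\{j\in L^2(\GC;\R^3):\ j(x)\in K(x)\text{ a.e.}\},\qquad
\cC:=\{u\in V:\ \JUMP u\in\cC_\Gamma\}.
\end{gather*}
The scalar product of $H$ is $(\cdot,\cdot)$. The map $e:V\to L^{p_m'}(O)$ is
bounded, where a prime denotes the conjugate exponent. We abbreviate
$L^q(0,T;X)$ to $L^q(X)$, and often omit the measures in integrals.

If $u\in H^1(0,T;V)$, then $j\in L^2(\GC;H^1(0,T))$. Hence $j(\cdot,x)$ is
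continuous for a.a.\ $x$, even though $j(t,\cdot)$ need not be. Let $z$ be
measurable, $[0,1]$-valued and nonincreasing in time. We set
\begin{equation}\label{stieltjes}
\int_0^t\!\!\int_{\GC}\phi\,|\dot z|:=\int_{\GC}\Big(\int_{[0,t]}\phi(s,x)\,
|\dot z|(\mathrm ds,x)\Big)\dd S,
\end{equation}
where $|\dot z|(\cdot,x)$ is the Stieltjes measure of $-z(\cdot,x)$, the latter
being extended by constants outside $[0,t]$. This measure has mass at most $1$.
For continuous $\phi(\cdot,x)$ the inner integral is a Riemann--Stieltjes
integral.

\smallskip\noindent\textbf{Loading and initial data.} We assume
\begin{subequations}\label{data}
\begin{align}
&F\in L^1(H)\ \text{ if }\varrho>0,\qquad
F\in W^{1,1}(0,T;L^{6/5}(O;\R^3))\ \text{ if }\varrho=0,\\
&f\in W^{1,1}(0,T;L^{4/3}(\GN;\R^3)),\qquad
0\le g\in L^1((0,T)\times\partial\Omega),\\
&u_0\in\cC,\quad v_0\in H,\quad z_0\in L^\infty(\GC;[0,1]),\quad
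0\le\w_0=h(\theta_0)\in L^1(O),\\
&z_0=0\quad\text{a.e.\ on }\{\alpha_0(\JUMP{u_0})>a_1(\JUMP{u_0})\}.
\label{init-stab}
\end{align}
\end{subequations}
The load $\langle L,\varphi\rangle:=\int_OF\cdot\varphi+\int_{\GN}f\cdot\varphi$
then splits as $L=L_1+L_2$, with $L_1\in L^1(H)$,
$L_2\in W^{1,1}(0,T;H^1(O;\R^3)^*)$, and $L_1=0$ if $\varrho=0$.

\begin{definition}[Energetic solution]\label{def}
A triple $(u,z,\w)$ is an \emph{energetic solution} if
$z:[0,T]\times\GC\to[0,1]$ is measurable and nonincreasing in time, $\w\ge0$,
and, for all $1<r<r_*$,
\begin{subequations}\label{reg}
\begin{align}
&u\in H^1(0,T;V),\qquad\varrho v\in C([0,T];H),\qquad
\bbB\theta\in L^2(L^{p_m}(O)),\label{reg-u}\\
&\w\in L^\infty(L^1(O))\cap BV([0,T];W^{1,r'}(O)^*),\qquad
(1+\w)^\mu\in L^r(W^{1,r}(O)),
\end{align}
\end{subequations}
with $\w(t)$ defined and bounded in $\mathcal M$ for all $t\in[0,T]$, and if the
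following conditions hold, all integrals in them being finite.

\smallskip\noindent(i) \emph{Momentum inequality.} We have $u(t)\in\cC$ for all
$t$, and
\begin{multline}\label{mom}
\varrho\big(v(T),\varphi(T){-}u(T)\big)
+\int_0^T\!\Big(\sD(v,\varphi{-}u)+\sC(u,\varphi{-}u)
-\varrho(v,\dot\varphi{-}v)\Big)
-\int_Q\theta\bbB{:}e(\varphi{-}u)\\
+\int_{\SC}z\alpha_0'(j)\cdot\JUMP{\varphi{-}u}
\ge\varrho\big(v_0,\varphi(0){-}u_0\big)+\int_0^T\langle L,\varphi{-}u\rangle
\end{multline}
for all $\cC$-valued $\varphi\in L^2(V)$, which must also lie in
$W^{1,1}(0,T;H)$ if $\varrho>0$.

\smallskip\noindent(ii) \emph{Total energy balance.} For all $t\in[0,T]$,
\begin{equation}\label{total}
\frac\varrho2\|v(t)\|_H^2+\Phi(u(t),z(t))+\langle\w(t),1\rangle
=\frac\varrho2\|v_0\|_H^2+\Phi(u_0,z_0)+\int_O\w_0
+\int_0^t\!\Big(\langle L,v\rangle+\int_{\partial\Omega}g\Big).
\end{equation}

\noindent(iii) \emph{Semistability.} For all $t$ and all measurable $\tilde z$
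with $0\le\tilde z\le z(t)$,
\[
\Phi(u(t),z(t))\le\Phi(u(t),\tilde z)+\int_{\GC}a_1(j(t))\,(z(t)-\tilde z).
\]

\noindent(iv) \emph{Enthalpy equation.} For all $t$ and all $w$ of class $C^1$
on each of $[0,T]\times\overline\Omega_\pm$,
\begin{multline}\label{heat}
\langle\w(t),w(t)\rangle
+\int_0^t\!\!\int_O\big(\cK(e(u),\w)\nabla\w\cdot\nabla w-\w\dot w\big)
+\int_0^t\!\!\int_{\GC}\eta(j,z)\JUMP\theta\JUMP w\\
=\int_O\w_0w(0)+\int_0^t\!\!\int_OR(v,\theta)w
+\int_0^t\!\!\int_{\GC}\frac{w^++w^-}2\,a_1(j)\,|\dot z|
+\int_0^t\!\!\int_{\partial\Omega}gw .
\end{multline}

\noindent(v) \emph{Initial conditions.} $u(0)=u_0$, $z(0)=z_0$ and
$\w(0)=\w_0$.
\end{definition}

The gradient and the traces of $\w$ are understood through those of
$(1+\w)^\mu$. For $m=1$, \eqref{reg-u} says that the stress belongs to
$L^2(Q)$. For $m=2$ and $\mu=1$ we have $r_*=5/4$ and recover the concept of
\cite{RR2}, now imposed at every time; the larger class of functions $w$ used
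there is reached by density.

\section{Main results}\label{sec-main}

\noindent\textbf{Assumptions.} Let
\begin{subequations}\label{ass}
\begin{equation}\label{exponents}
\omega\ge1,\qquad\mu>\tfrac13,\qquad\mu\omega\ge1 .
\end{equation}
With positive constants $c$ and $C$, we require that
\begin{align}
&\cv\in C([0,\infty)),\qquad\cv(\theta)\ge c(1+\theta)^{\omega-1},
\label{ass-c}\\
&\cK\text{ is continuous},\quad
\cK(e,\w)\xi\cdot\xi\ge c(1+\w)^{\mu-1}|\xi|^2,\quad
|\cK(e,\w)|\le C(1+\w)^{\mu-1},\label{ass-K}\\
&\eta=\eta_0(x,j)+z\eta_1(x,j),\quad\eta_i\text{ Carath\'eodory},\quad
0\le\eta_i\le C(1+|j|^{4/3}),\label{ass-eta}\\
&\alpha_0\in C^1(\R^3),\qquad\alpha_0\ge-C,\qquad|\alpha_0'(j)|\le C(1+|j|),
\label{ass-alpha}\\
&a_1:\R^3\to[0,\infty)\text{ is Borel and continuous at each point of }
\{\alpha_0\ge0\},\label{ass-a1}\\
&\text{if }\varrho=0,\text{ both sets }\GD\cap\partial\Omega_\pm
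\text{ have positive area.}\label{ass-D}
\end{align}
\end{subequations}
It follows that $\Theta\in C^1([0,\infty))$, $\Theta(0)=0$, and
\begin{equation}\label{Theta}
\Theta(\w)\le C(1+\w)^{1/\omega}\le C(1+\w)^\mu .
\end{equation}
Moreover, the set $\cG:=\{j\in\R^3:\ \alpha_0(j)>a_1(j)\}$ is open, and
$\alpha_0=a_1\ge0$ on $\partial\cG$.

\begin{theorem}[Existence]\label{th:exist}
Let $\varrho\ge0$, let $K(x)$ be arbitrary closed convex cones, and assume
\eqref{data} and \eqref{ass}. If $m=1$, assume also that
\begin{equation}\label{threshold}
\mu+\frac23>\frac2\omega .
\end{equation}
Then there is an energetic solution. It satisfies, for all $t\in[0,T]$, the
mechanical energy equality
\begin{multline}\label{mech}
\frac\varrho2\|v(t)\|_H^2+\Phi(u(t),z(t))+\int_0^t\sD(v,v)
+\int_0^t\!\!\int_{\GC}a_1(j)|\dot z|\\
=\frac\varrho2\|v_0\|_H^2+\Phi(u_0,z_0)
+\int_0^t\!\Big(\int_O\theta\bbB{:}e(v)+\langle L,v\rangle\Big),
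\end{multline}
and, for a.a.\ $x\in\GC$, the pointwise flow rule
\begin{equation}\label{flow}
z(t,x)=0\ \text{ whenever }j(t,x)\in\cG,\qquad
j(\cdot,x)\in\partial\cG\quad|\dot z|(\cdot,x)\text{-a.e.}
\end{equation}
If $\operatorname{ess\,inf}\theta_0>0$, then
$\operatorname{ess\,inf}_Q\theta>0$.
\end{theorem}

\begin{remark}[Comparison with \cite{RR2}]
The setting of \cite{RR2} is $m=2$, $\mu=1$, $\omega>6/5$, with $a_1$
continuous and bounded away from zero, and with $\alpha_0$ convex and of
quadratic growth. Its conditions on $\alpha_0$ imply \eqref{ass-alpha}. The
function $a_1$ in \eqref{mixity} satisfies \eqref{ass-a1}, because it is
discontinuous only at $0$ and $\alpha_0(0)<0$. Taking $\varphi=u\pm\phi$ in
\eqref{mom} gives $\varrho\ddot u-F\in L^2(V_0^*)$, where
$V_0=\cC\cap(-\cC)$. This extends the additional regularity stated there for
linear $K$.

Three hypotheses in the arXiv version of \cite{RR2} have to be read with care.
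Boundedness is printed for $\bbK$ but used for $\cK$. The condition
$\theta_0\in L^\omega$ is used in the form $h(\theta_0)\in L^1$. Finally,
\eqref{init-stab} is not listed, but it is used at the first node of the
Riemann sums. It cannot be omitted; see Remark~\ref{rem-init}.
\end{remark}

\begin{theorem}[Nonexistence]\label{th:non}
Let $m=1$, $\varrho\ge0$, $\bbB\ne0$ and $F\in L^2(Q;\R^3)$. Assume
\eqref{data} and \eqref{ass}, that $\cK$ is independent of $e$, that
$\cv(\theta)\le C(1+\theta)^{\omega-1}$, and that \eqref{threshold} fails. If an
energetic solution exists for some $T>0$, then
\begin{equation}\label{necessary}
\int_O\Big(\w_0+\frac\varrho2|v_0|^2\Big)
\log\log\Big(3+\frac1{|x-x_0|}\Big)\dd x<\infty
\qquad\text{for every }x_0\in O.
\end{equation}
In particular, there is no energetic solution if $\w_0\in L^1(O)$ equals
\[
|x-x_0|^{-3}\Big(\log\frac1{|x-x_0|}\Big)^{-1}
\Big(\log\log\frac1{|x-x_0|}\Big)^{-2}
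\]
near some $x_0\in O$.
\end{theorem}

For $\varrho>0$, condition \eqref{necessary} also fails for suitable $v_0\in H$
and a constant initial temperature.

\begin{corollary}[The sharp range]\label{cor}
Let $m=1$ and $\bbB\ne0$, and assume \eqref{ass-eta}--\eqref{ass-D}. Let $\cv$
and $\bbK=\bbK(\theta)$ be continuous, with $\bbK$ symmetric. Suppose that $\cv$
is comparable to $(1+\theta)^{\omega-1}$ and the eigenvalues of $\bbK$ are
comparable to $(1+\theta)^\kappa$, where $\kappa\ge0$ and
$1\le\omega<3\kappa+3$. Then energetic solutions exist for all data
\eqref{data} if and only if
\[
2\omega+3\kappa>3 .
\]
\end{corollary}

\begin{proof}
Apply Theorems \ref{th:exist} and \ref{th:non} with $\mu=(\kappa+1)/\omega$.
\end{proof}

The condition reads $\omega>6/5$ if $\bbK$ and $\cv$ are comparable,
$\omega>3/2$ for a constant conductivity, and $\kappa>1/3$ for a constant heat
capacity. We do not treat $\omega\ge3\kappa+3$, where our estimates no longer
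prevent concentration of the enthalpy.

The last theorem has its own setting and does not use the assumptions above.

\begin{theorem}[Impacts dissipate no energy]\label{th:energy}
Let $O\subset\R^d$ be a finite disjoint union of bounded Lipschitz domains, let
$m\ge1$ be an integer, and let $H=L^2(O;\R^d)$. Let $V$ be a closed subspace of
$H^m(O;\R^d)$ containing $H_0^m:=H_0^m(O;\R^d)$, and let $\cC\subset V$ be
convex with $\cC+H_0^m\subset\cC$. Let $\varrho\ge0$, $v_0\in H$,
$G\in L^2(V^*)$ and $F\in L^1(H)$, with $F=0$ if $\varrho=0$. Suppose that
$u\in H^1(0,T;V)$ takes values in $\cC$ and that $v=\dot u$ satisfies
\begin{equation}\label{VI}
\int_0^T\Big(\langle G,\phi\rangle-\varrho(v,\dot\phi)-(F,\phi)\Big)\dd t
\ge\varrho(v_0,\phi(0))
\end{equation}
for all $\phi\in H^1(0,T;V)$ such that $\phi(T)=0$ and $u+\phi$ takes values in
$\cC$. Then $\varrho v\in C([0,T];H)$, $\varrho v(0)=\varrho v_0$, and
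\begin{equation}\label{EI}
\frac\varrho2\|v(t)\|_H^2+\int_0^t\langle G,v\rangle
=\frac\varrho2\|v_0\|_H^2+\int_0^t(F,v)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

For a single Kelvin--Voigt body and a rigid obstacle, take $m=1$, let $\cC$ be
given by the Signorini condition with any gap function, and let
$G=\sD(v,\cdot)+\sC(u,\cdot)$, minus the surface load. Then \eqref{EI} is the
energy balance discussed in the Introduction.

\section{Proof of Theorem \ref{th:energy}}\label{sec-energy}

Write $\Delta_\tau y(t):=y(t+\tau)-y(t)$. For a bounded Lipschitz domain
$D\subset\R^d$, let $H^s(D)$ be the space of restrictions of elements of
$H^s(\R^d)$. Then $H^m(D)$ is the usual Sobolev space, and
$H^{-m}(D)=H^m_0(D)^*$ by the Hahn--Banach theorem. We use Rychkov's theorem
\cite{Ryc}: \emph{there is a single linear extension operator $E$ which is
bounded from $H^s(D)$ to $H^s(\R^d)$ for every $s\in\R$.}

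\begin{lemma}\label{lem-half}
If $v\in L^2(H^m(D))$ and $\dot v\in L^2(H^{-m}(D))+L^1(L^2(D))$, then
$v\in C([0,T];L^2(D))$ and
\[
\int_0^{T-\tau}\|\Delta_\tau v\|_{L^2(D)}^2\dd t=o(\tau)
\qquad\text{as }\tau\downarrow0 .
\]
\end{lemma}

\begin{proof}
The function $y=Ev$ lies in $L^2(H^m(\R^d))$, and $\dot y=g_1+g_2$ with
$g_1\in L^2(H^{-m}(\R^d))$ and $g_2\in L^1(L^2(\R^d))$. Its mollifications in
space belong to $W^{1,1}(0,T;L^2(\R^d))$. Let $\hat y$ be the difference of two
of them, and let $\hat g_i$ be the corresponding differences for $g_i$. Then
\[
\|\hat y\|_{C(L^2)}^2\le\tfrac1T\|\hat y\|_{L^2(L^2)}^2
+2\|\hat g_1\|_{L^2(H^{-m})}\|\hat y\|_{L^2(H^m)}
+2\|\hat g_2\|_{L^1(L^2)}\|\hat y\|_{C(L^2)} .
\]
So the mollifications are Cauchy in $C([0,T];L^2(\R^d))$, and $y$ belongs to
this space. On the whole space, $H^m$ and $H^{-m}$ are in duality. Hence, for
a.a.\ $t$,
\[
\|\Delta_\tau y(t)\|_{L^2}^2
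=\int_t^{t+\tau}\langle g_1(s)+g_2(s),\Delta_\tau y(t)\rangle\dd s .
\]
Integration over $(0,T-\tau)$ gives
\[
\frac1\tau\int_0^{T-\tau}\|\Delta_\tau y\|_{L^2}^2
\le\|g_1\|_{L^2(H^{-m})}\|\Delta_\tau y\|_{L^2(0,T-\tau;H^m)}
+\|g_2\|_{L^1(L^2)}\|\Delta_\tau y\|_{C([0,T-\tau];L^2)} .
\]
Both terms tend to zero by continuity of translations. It remains to restrict
$y$ to $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:energy}]
Let $\varrho>0$. Functions $\phi$ with values in $H_0^m$ are admissible in
\eqref{VI} with either sign. Therefore $\varrho\dot v=F-G$ and $v(0)=v_0$ in
$H^{-m}(O)$. Lemma~\ref{lem-half}, applied on each of the domains forming $O$,
shows that $v\in C([0,T];H)$ and
\begin{equation}\label{small}
\int_0^{T-\tau}\|\Delta_\tau v\|_H^2\dd t=o(\tau).
\end{equation}

Now let $\varrho\ge0$ and fix $\chi\in C_c^\infty(0,T)$ with $0\le\chi\le1$.
For small $\tau$ \emph{of either sign}, $\phi=\chi\Delta_\tau u$ is admissible,
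because $u+\phi=(1-\chi)u+\chi u(\cdot+\tau)$ and $\cC$ is convex. Since
$2(v,\Delta_\tau v)=\Delta_\tau\|v\|_H^2-\|\Delta_\tau v\|_H^2$, inequality
\eqref{VI} becomes
\[
\int_0^T\!\Big(\chi\langle G-F,\Delta_\tau u\rangle
-\varrho\dot\chi\,(v,\Delta_\tau u)
-\frac\varrho2(\Delta_{-\tau}\chi)\|v\|_H^2\Big)
\ge-\frac\varrho2\int_0^T\chi\|\Delta_\tau v\|_H^2 .
\]
By \eqref{small}, the right-hand side is $o(|\tau|)$. The quotients
$\Delta_\tau u/\tau$ converge to $v$ in $L^2_{\rm loc}(0,T;V)$ and, if
$\varrho>0$, locally uniformly in $H$. Hence the left-hand side equals
$\tau J+o(|\tau|)$, where
\[
J=\int_0^T\Big(\chi\langle G-F,v\rangle-\frac\varrho2\dot\chi\|v\|_H^2\Big).
\]
As both signs of $\tau$ are allowed, $J=0$. The functions $\chi$ used here span
$C_c^\infty(0,T)$, so
$\frac{\mathrm d}{\mathrm dt}\frac\varrho2\|v\|_H^2=\langle F-G,v\rangle$ in
the sense of distributions. Continuity of $\varrho\|v\|_H^2$ on $[0,T]$ gives
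\eqref{EI}.
\end{proof}

\section{A regularized problem}\label{sec-approx}

In this section and the next, the hypotheses of Theorem~\ref{th:exist} are in
force. We penalize the constraint, give the flow rule a small viscosity, and
replace the heat sources by bounded bulk sources. Set
\[
P(j):=\tfrac12\dist_{L^2(\GC)}(j,\cC_\Gamma)^2,\qquad
\delta(j):=\min\{1,\dist(j,\R^3\setminus\cG)\},
\]
with the convention $\dist(j,\emptyset)=\infty$. The functional $P$ is convex,
has a Lipschitz gradient $P'$, and vanishes exactly on $\cC_\Gamma$. The
function $\delta$ is Lipschitz and is positive exactly on $\cG$. For
$n\in\mathbb N$ let
\begin{gather*}
\eta^n:=\min\{\eta_0,n\}+z\min\{\eta_1,n\},\qquad
R_n:=\min\{R(v,\theta),n\},\\
q_n:=\min\{\alpha_0(j)^+,n\}\,|\dot z|,\qquad g_n:=\min\{g,n\}.
\end{gather*}
For $y\in\partial\Omega_\pm$, let $A_n^\pm w(y)$ be the mean of $w$ over
$\Omega_\pm\cap B_{1/n}(y)$. On $\partial\Omega$, let $A_n=A_n^+$ on
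$\partial\Omega\cap\partial\Omega_+$ and $A_n=A_n^-$ elsewhere. Define
$s_n\ge0$ by
\begin{equation}\label{smear}
\int_Os_nw=\int_{\GC}q_n\frac{A_n^+w+A_n^-w}2+\int_{\partial\Omega}g_nA_nw
\qquad\text{for all }w\in L^1(O).
\end{equation}
The sets $\Omega_\pm\cap B_{1/n}(y)$ have volume at least $cn^{-3}$. Hence, as
long as $|\dot z|\le n$, we have $s_n\le M_n$ with $M_n$ depending only on $n$
and the geometry.

\begin{problem}\label{prob}
Find $u\in H^1(0,T;V)$ with $\varrho v\in C([0,T];H)$, a function $z$ which is
Lipschitz in time, and a bounded nonnegative
$\w\in L^2(H^1(O))\cap H^1(0,T;H^1(O)^*)$, such that
\begin{subequations}\label{Pn}
\begin{gather}
\langle\varrho\dot v,\varphi\rangle+\sD(v,\varphi)+\sC(u,\varphi)
+\int_{\GC}\big(z\alpha_0'(j)+nP'(j)\big)\cdot\JUMP\varphi
=\int_O\theta\bbB{:}e(\varphi)+\langle L,\varphi\rangle,\label{Pn-u}\\
\dot z=-n\,z\,\delta(j),\label{Pn-z}\\
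\langle\dot\w,w\rangle+\int_O\cK(e(u),\w)\nabla\w\cdot\nabla w
+\int_{\GC}\eta^n(j,z)\JUMP\theta\JUMP w=\int_O(R_n+s_n)w\label{Pn-w}
\end{gather}
\end{subequations}
for a.a.\ $t$ and all $\varphi\in V$, $w\in H^1(O)$, with initial values $u_0$,
$z_0$, $\min\{\w_0,n\}$, and $v_0$ if $\varrho>0$.
\end{problem}

Korn's inequality, together with \eqref{ass-D} if $\varrho=0$, gives for
$\varphi\in V$
\begin{equation}\label{korn}
\|\varphi\|_V^2\le C\big(\sD(\varphi,\varphi)+\varrho\|\varphi\|_H^2\big),
\qquad
\|\varphi\|_{H^1}^2\le C\big(\sC(\varphi,\varphi)+\varrho\|\varphi\|_H^2\big).
\end{equation}
Let $y$ solve $\dot y=-C_*\Theta(y)^2$ with
$y(0)=\min\{1,\operatorname{ess\,inf}\w_0\}$. Since $\Theta$ is $C^1$ and
$\Theta(0)=0$, we have $y\ge0$, and $y(T)>0$ if $y(0)>0$.

\begin{lemma}[Existence of approximate solutions]\label{lem-exist}
Problem~\ref{prob} has a solution with $\w\ge y(t)$.
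\end{lemma}

\begin{proof}
Put $N:=n+T(n+M_n)$ and $X:=C([0,T];L^2(\GC;\R^3))\times L^2(H^{3/4}(O))$.
Given $(\bar j,\bar\w)\in X$, let
\[
\tilde\w:=\min\{\bar\w^+,N\},\qquad\tilde\theta:=\Theta(\tilde\w),\qquad
z(t):=z_0\exp\Big({-}n\int_0^t\delta(\bar j)\Big).
\]
Solve \eqref{Pn-u} for $u$ with $(j,\theta)$ replaced by
$(\bar j,\tilde\theta)$. By \eqref{korn} this is a standard linear problem
(see \cite[Ch.~XVIII]{DL}). Its unique solution depends continuously in
$H^1(0,T;V)$ on the frozen terms in $L^2(V^*)$, and
\begin{equation}\label{lin}
\|u\|_{H^1(0,t;V)}^2\le C_n\Big(1+\int_0^t\|\bar j\|_{L^2(\GC)}^2\Big).
\end{equation}
Next solve \eqref{Pn-w} for $\w$, using this $u$, the coefficient
$\cK(e(u),\tilde\w)$, and $(\bar j,\tilde\theta)$ in place of $(j,\theta)$.
This is a linear, uniformly parabolic problem. Its data are bounded in terms of
$n$ alone, because $-C_*\Theta(N)^2\le R_n\le n$. Thus $\w$ is bounded in
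$L^2(H^1(O))\cap H^1(0,T;H^1(O)^*)$ independently of $(\bar j,\bar\w)$.

The map $\mathcal T(\bar j,\bar\w):=(\JUMP u,\w)$ is compact on $X$, by the
compactness of the trace and the Ascoli and Aubin--Lions theorems. It is also
continuous. Indeed, along a convergent sequence in $X$ the functions $u$
converge strongly in $H^1(0,T;V)$. The coefficients and data of the parabolic
problem then converge boundedly in measure, and uniqueness identifies the limit
of its solutions. By \eqref{lin} and Gronwall's lemma, the solutions of
$(\bar j,\bar\w)=\lambda\mathcal T(\bar j,\bar\w)$, $0\le\lambda\le1$, are
bounded. Schaefer's theorem yields a fixed point.

At the fixed point,
\begin{equation}\label{sign}
\eta^n\JUMP{\tilde\theta}\JUMP{\pi(\w)}\ge0
\qquad\text{for every nondecreasing Lipschitz function }\pi .
\end{equation}
Testing by $(\w-n-t(n+M_n))^+$ therefore gives $\w\le N$. On $\{\w<y\}$ we have
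$R_n+s_n\ge-C_*\Theta(y)^2=\dot y$, so testing by $\min\{\w-y,0\}$ gives
$\w\ge y$. Hence $\tilde\w=\w$.
\end{proof}

Denote this solution by $(u_n,z_n,\w_n)$, and put $U_n:=(1+\w_n)^\mu$ and
\[
\mathcal E_n:=\frac\varrho2\|v_n\|_H^2+\Phi(u_n,z_n)+nP(j_n).
\]
Note that $\mathcal E_n(0)$ does not depend on $n$. Testing \eqref{Pn-u} by
$v_n$ gives
\begin{equation}\label{mech-n}
\mathcal E_n(t)+\int_0^t\sD(v_n,v_n)
+\int_0^t\!\!\int_{\GC}\alpha_0(j_n)|\dot z_n|
=\mathcal E_n(0)+\int_0^t\!\Big(\int_O\theta_n\bbB{:}e(v_n)
+\langle L,v_n\rangle\Big).
\end{equation}
Since $\dot z_n\ne0$ only where $j_n\in\cG$, we have
$\alpha_0(j_n)|\dot z_n|\ge q_n\ge0$.

\begin{lemma}[A priori estimates]\label{lem-est}
There is $\eps>0$ such that, for all $1<r<r_*$ and $k>0$, the following
quantities are bounded independently of $n$:
\begin{subequations}\label{est}
\begin{gather}
\|u_n\|_{H^1(0,T;V)},\quad\varrho\|v_n\|_{L^\infty(H)},\quad\sup_t nP(j_n),
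\label{est-u}\\
\|\w_n\|_{L^\infty(L^1)},\quad\|\w_n\|_{L^{1+\eps}(Q)},\quad
\|\theta_n\|_{L^{2+\eps}(L^{p_m+\eps})},\quad
\|\min\{\w_n,k\}\|_{L^2(H^1)},\label{est-w}\\
\|U_n\|_{L^r(W^{1,r})},\quad\|U_n\|_{L^{1+\eps}(W^{1,4/3})},\label{est-U}\\
\|\eta_i(j_n)\JUMP{\theta_n}\|_{L^{1+\eps}(\SC)}\ \ (i=0,1),\quad
\|\dot\w_n\|_{L^1(W^{1,r'}(O)^*)}.\label{est-dot}
\end{gather}
\end{subequations}
\end{lemma}

\begin{proof}
We drop the index $n$ on the unknowns. No constant below depends on $n$.

\emph{Total energy.} Add \eqref{mech-n} to the time integral of \eqref{Pn-w}
with $w=1$. Since $R_n\le R$ and $q_n\le\alpha_0(j)|\dot z|$,
\[
\mathcal E_n(t)+\int_O\w(t)\le C+\int_0^t\langle L,v\rangle .
\]
Let $Y:=\sup_t(\varrho^{1/2}\|v\|_H+\|u\|_{H^1})$. Integrating the $L_2$-term by
parts gives $|\int_0^t\langle L,v\rangle|\le CY$. By \eqref{korn},
\eqref{ass-alpha} and $u(t)=u_0+\int_0^tv$, we have
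$Y^2\le C'+C\sup_t\mathcal E_n$. Hence $Y$, $\sup_tnP(j)$ and
$\|\w\|_{L^\infty(L^1)}$ are bounded.

\emph{Dissipation.} Put $M:=1+\|\theta\|_{L^2(L^{p_m})}^2<\infty$. From
\eqref{mech-n}, \eqref{korn} and Young's inequality,
\begin{equation}\label{diss}
\|v\|_{L^2(V)}^2+\|R_n\|_{L^1(Q)}+\|s_n\|_{L^1(Q)}\le CM .
\end{equation}

\emph{Enthalpy gradient.} Let $1/3<b<\mu$ and $\zeta:=(1+\w)^{b/2}$. Test
\eqref{Pn-w} by $\pi(\w)=1-(1+\w)^{b-\mu}\in[0,1)$. The primitive of $\pi$
vanishing at $0$ lies between $0$ and $\w$. So \eqref{ass-K}, \eqref{sign} and
\eqref{diss} give
\begin{equation}\label{zeta}
\|\nabla\zeta\|_{L^2(Q)}^2\le C_bM .
\end{equation}
By the $L^1$-bound, $\zeta(t)\le C$ on at least half of each $\Omega_\pm$. The
Sobolev--Poincar\'e inequality then yields
$\int_0^T\|1+\w\|_{L^{3b}}^b=\int_0^T\|\zeta\|_{L^6}^2\le C_bM$. For
$1<p<3b$, interpolation with $L^1$ gives
\[
\|1+\w\|_{L^p}\le C\|1+\w\|_{L^{3b}}^{\,b(1-1/p)/(b-1/3)} .
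\]
Choosing $b$ close to $\mu$, we conclude that
\begin{equation}\label{interp}
\int_0^T\|1+\w\|_{L^p}^q\le C_{p,q}M\qquad\text{if }\ 0<p<3\mu,\quad q>0,\quad
q\Big(1-\frac1p\Big)<\mu-\frac13 .
\end{equation}
For $p\le1$ this follows directly from the $L^1$-bound.

\emph{Closing the estimate.} Take $(p,q)=(p_m/\omega,2/\omega)$. Then $p<3\mu$
by \eqref{exponents}, and $q(1-1/p)=2/\omega-2/p_m$. For $m=1$ the last
condition in \eqref{interp} is \eqref{threshold}. For $m=2$ it reads
$2/\omega<\mu+4/3$, which follows from $1/\omega\le\mu$ and $1/\omega\le1$. The
inequalities are strict, so they persist for slightly larger $p$ and $q$. By
\eqref{Theta},
\[
\|\theta\|_{L^{2+\eps}(L^{p_m+\eps})}^{2+\eps}\le CM,
\qquad\text{whence}\qquad M\le1+CM^{2/(2+\eps)} .
\]
Thus $M$ is bounded. Taking $p=q$ in \eqref{interp} bounds $1+\w$ in $L^p(Q)$
for every $p<\mu+2/3$. With \eqref{diss} and \eqref{zeta}, this proves
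\eqref{est-u} and \eqref{est-w}.

\emph{Remaining bounds.} We have $|\nabla U|\le C(1+\w)^a|\nabla\zeta|$, where
$a=\mu-b/2$ is as close to $\mu/2$ as we wish. The condition $r<r_*$ is
equivalent to $\mu r/(2-r)<\mu+2/3$, so H\"older's inequality gives the first
bound in \eqref{est-U}. Moreover,
\[
\|\nabla U\|_{L^{4/3}}\le C\|1+\w\|_{L^{4a}}^a\|\nabla\zeta\|_{L^2},\qquad
\|U\|_{L^{4/3}}\le C\|1+\w\|_{L^{2\mu}}^\mu .
\]
The conditions in \eqref{interp} hold at $(p,q)=(2\mu,\mu)$, hence also nearby.
This gives the second bound in \eqref{est-U}.

By \eqref{Theta} and the trace theorem, $\JUMP\theta$ is therefore bounded in
$L^{1+\eps}(L^{8/5}(\GC))$. Since $j$ is bounded in $L^\infty(L^4(\GC))$, the
functions $\eta_i(j)$ are bounded in $L^\infty(L^3(\GC))$. As
$\frac58+\frac13<1$, the first bound in \eqref{est-dot} follows after
decreasing $\eps$. The second follows by comparison in \eqref{Pn-w}, because
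$|\cK\nabla\w|\le C|\nabla U|$ and $r'>3$.
\end{proof}

\section{Proof of Theorem \ref{th:exist}}\label{sec-limit}

We let $n\to\infty$ along subsequences, which are not relabeled. Since
\eqref{mech-n} is used only after the limit energy equality is known, no
estimate on the contact force $nP'(j_n)$ is needed.

\smallskip\noindent\textbf{Step 0: compactness.}
By \eqref{est-u},
\[
u_n\weakto u\ \text{ in }H^1(0,T;V),\qquad u_n\to u\ \text{ in }C([0,T];H),
\qquad j_n\to j\ \text{ in }C([0,T];L^2(\GC)).
\]
Also $u_n(t)\weakto u(t)$ in $V$ and $u(t)\in\cC$ for all $t$. Because
$j_n(0)=j(0)$,
\[
\int_{\GC}\sup_t|j_n-j|^2\dd S
\le2\|j_n-j\|_{L^2(\SC)}\|\partial_t(j_n-j)\|_{L^2(\SC)}\to0 .
\]
Together with \eqref{ass-alpha}, this gives
\begin{equation}\label{conv-j}
j_n\to j\ \text{ in }L^2(\GC;C[0,T]),\qquad
\alpha_0(j_n)\to\alpha_0(j)\ \text{ in }L^1(\GC;C[0,T]).
\end{equation}
If $\varrho>0$, then \eqref{Pn-u} with $\varphi\in H_0^m(O)$ shows that
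$\varrho\dot v_n-F$ is bounded in $L^2(H^{-m}(O))$. By Ascoli's theorem,
$v_n\to v$ in $C([0,T];H^{-m}(O))$. With \eqref{est-u} and Ehrling's lemma,
\begin{equation}\label{conv-v}
v_n\to v\ \text{ in }L^2(H),\qquad v_n\weaksto v\ \text{ in }L^\infty(H),
\qquad v_n(t)\weakto v(t)\ \text{ in }H\ \text{ for all }t.
\end{equation}

Helly's selection principle gives $z_n(t)\weaksto z(t)$ in $L^\infty(\GC)$ for
all $t$, hence $z_n\weaksto z$ in $L^\infty(\SC)$. Fix a countable dense set
$S\subset[0,T]$ containing $0$, $T$ and the jump points of
$t\mapsto\int_{\GC}z(t)$. Then $\inf\{z(s,x):\ s\in S,\ s\le t\}$ is a
measurable representative of $z$ which is nonincreasing in $t$. We claim that,
for every $t$,
\begin{equation}\label{conv-z}
\int_0^t\!\!\int_{\GC}\phi_n|\dot z_n|\to\int_0^t\!\!\int_{\GC}\phi\,|\dot z|
\qquad\text{whenever }\phi_n\to\phi\text{ in }L^1(\GC;C[0,T]).
\end{equation}
The measures in \eqref{stieltjes} have mass at most $1$, so we may take
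$\phi_n=\phi$. For a fixed partition $(t_i)$ of $[0,t]$, the sums
$\sum_i\int_{\GC}\phi(t_i)(z_n(t_{i-1})-z_n(t_i))$ converge to those for $z$.
They differ from the integrals by at most the integral over $\GC$ of the
modulus of continuity of $\phi(\cdot,x)$ at the mesh size. This error is
independent of $n$ and vanishes with the mesh size, which proves the claim.

For the enthalpy, let $O'\Subset O$ and let $J_\lambda$ be mollification in
space at a small scale $\lambda$. Splitting $\w_n$ at height $k$ and using
\eqref{est-w}, we find
\[
\|\w_n-J_\lambda\w_n\|_{L^1((0,T)\times O')}\le C_k\lambda+Ck^{-\eps}.
\]
For fixed $\lambda$, the functions $J_\lambda\w_n$ are bounded in
$W^{1,1}((0,T)\times O')$ by \eqref{est-w} and \eqref{est-dot}. Hence $(\w_n)$
is precompact in $L^1((0,T)\times O')$. By Lemma~\ref{lem-est} we may thus
assume that
\begin{equation}\label{conv-w}
\w_n\to\w\ \text{ a.e.\ and in }L^1(Q),\qquad
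\theta_n\to\theta\ \text{ in }L^2(L^{p_m}),\qquad
U_n\weakto U:=(1+\w)^\mu\ \text{ in }L^r(W^{1,r}),
\end{equation}
and that $U_n\to U$ in $L^1(Q)$. By \eqref{est-U} and Ehrling's lemma, the
traces of $U_n$ converge in $L^1(\SC)$, so those of $\theta_n$ converge in
measure. Vitali's theorem and \eqref{est-dot} show that
$\min\{\eta_i(j_n),n\}\JUMP{\theta_n}\to\eta_i(j)\JUMP\theta$ in $L^1(\SC)$.
Therefore
\begin{equation}\label{conv-eta}
\eta^n(j_n,z_n)\JUMP{\theta_n}\weakto\eta(j,z)\JUMP\theta\quad
\text{in }L^1(\SC).
\end{equation}

\noindent\textbf{Step 1: flow rule and semistability.}
Integrating \eqref{Pn-z} gives $\int_0^Tz_n\delta(j_n)\dd t\le1/n$. Hence
$z\,\delta(j)=0$ a.e.\ on $\SC$. For a.a.\ $x$, the set
$I_x:=\{t:\ j(t,x)\in\cG\}$ is relatively open in $[0,T]$, and $z(\cdot,x)=0$
a.e.\ on it. By monotonicity, $z(t,x)=0$ at every $t\in I_x$ with $t>0$. The
same holds if $t=0\in I_x$, by \eqref{init-stab}. This proves the first part of
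\eqref{flow}, and with it (iii). It also shows that $|\dot z|(\cdot,x)$ does not
charge $I_x$.

The Lipschitz function $\delta_*:=\min\{1,\dist(\cdot,\overline\cG)\}$
satisfies $\delta_*(j_n)\dot z_n=0$. By \eqref{conv-j} and \eqref{conv-z},
$\int_0^t\int_{\GC}\delta_*(j)|\dot z|=0$. So $|\dot z|$ is carried by
$\{j\in\overline\cG\setminus\cG\}$, which completes \eqref{flow}. In
particular,
\begin{equation}\label{ident}
\alpha_0(j)=\alpha_0(j)^+=a_1(j)\qquad|\dot z|\text{-a.e.}
\end{equation}

\noindent\textbf{Step 2: momentum inequality.}
Let $\varphi$ be as in (i). Test \eqref{Pn-u} by $\varphi-u_n$ and integrate
the inertial term by parts. Convexity gives
$\int_{\GC}P'(j_n)\cdot\JUMP{\varphi-u_n}\le0$, so $(u_n,z_n,\theta_n)$
satisfies \eqref{mom}. The terms
\[
\int_0^T\sC(u_n,u_n)\qquad\text{and}\qquad
\int_0^T\sD(v_n,u_n)=\tfrac12\sD(u_n(T),u_n(T))-\tfrac12\sD(u_0,u_0)
\]
are weakly lower semicontinuous and occur on the left with a minus sign. All
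other terms converge by Step~0; note that $\alpha_0'(j_n)\to\alpha_0'(j)$ in
$L^2(\SC)$. Hence \eqref{mom} holds in the limit.

\smallskip\noindent\textbf{Step 3: mechanical energy equality.}
We have $\cC+H_0^m\subset\cC$. By \eqref{mom} with $\varphi=u+\phi$,
Theorem~\ref{th:energy} applies with $L_1$ in the role of $F$ and with
\[
\langle G,\phi\rangle=\sD(v,\phi)+\sC(u,\phi)-\int_O\theta\bbB{:}e(\phi)
+\int_{\GC}z\alpha_0'(j)\cdot\JUMP\phi-\langle L_2,\phi\rangle .
\]
Thus $\varrho v\in C([0,T];H)$ and \eqref{EI} holds. For a.a.\ $x$, the function
$\alpha_0(j(\cdot,x))$ is absolutely continuous. Integration by parts for
Stieltjes integrals gives
\begin{equation}\label{parts}
\int_0^t\!\!\int_{\GC}z\alpha_0'(j)\cdot\JUMP v
=\int_{\GC}\big(z(t)\alpha_0(j(t))-z_0\alpha_0(j(0))\big)
+\int_0^t\!\!\int_{\GC}\alpha_0(j)|\dot z| .
\end{equation}
Inserting \eqref{parts} and \eqref{ident} in \eqref{EI}, we obtain
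\eqref{mech}.

\smallskip\noindent\textbf{Step 4: strong convergence of the strain rates.}
Consider \eqref{mech-n} at $t=T$. Its right-hand side converges to that of
\eqref{mech}. By \eqref{conv-j}, \eqref{conv-z} and \eqref{ident}, the surface
dissipation converges to $\int_0^T\int_{\GC}a_1(j)|\dot z|$. Finally,
\[
\liminf_{n\to\infty}\mathcal E_n(T)\ge\frac\varrho2\|v(T)\|_H^2
+\Phi(u(T),z(T)).
\]
Comparison with \eqref{mech} yields
$\limsup\int_0^T\sD(v_n,v_n)\le\int_0^T\sD(v,v)$. Together with weak
convergence, this gives $\int_0^T\sD(v_n-v,v_n-v)\to0$. By \eqref{korn} and
\eqref{conv-v}, $v_n\to v$ in $L^2(V)$. Consequently
\begin{equation}\label{conv-R}
e(u_n)\to e(u)\ \text{ in }L^2(Q),\qquad
R_n=\min\{R(v_n,\theta_n),n\}\to R(v,\theta)\ \text{ in }L^1(Q).
\end{equation}

\noindent\textbf{Step 5: enthalpy equation and total energy.}
Test \eqref{Pn-w} by $w$ as in (iv) and integrate over $(0,t)$. The heat flux
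equals
\[
\mu^{-1}(1+\w_n)^{1-\mu}\,\cK(e(u_n),\w_n)\,\nabla U_n .
\]
The matrix in front of $\nabla U_n$ converges boundedly in measure, so the flux
converges weakly in $L^1(Q)$ by \eqref{conv-w}. The transmission term and the
bulk source converge by \eqref{conv-eta} and \eqref{conv-R}. Since
$A_n^\pm w\to w^\pm$ uniformly, \eqref{conv-j} gives
\[
\min\{\alpha_0(j_n)^+,n\}\,(A_n^+w+A_n^-w)\to\alpha_0(j)^+(w^++w^-)
\quad\text{in }L^1(\GC;C[0,T]).
\]
By \eqref{smear}, \eqref{conv-z} and \eqref{ident}, $\int_0^t\int_Os_nw$ tends
to the sum of the last two terms in \eqref{heat}.

It follows that the remaining term $\int_O\w_n(t)w(t)$ converges as well, for
every $t$ and $w$. Being bounded in $L^1(O)$, the sequence $\w_n(t)$ thus has a
weak* limit in $\mathcal M$ for every $t$. This limit agrees with $\w(t)$ for
a.a.\ $t$, and we use it to define $\w(t)$ for all $t$. Then \eqref{heat} and
(v) hold. The $BV$-property follows from \eqref{est-dot} by lower
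semicontinuity of the variation. Adding \eqref{heat} with $w=1$ to \eqref{mech}
gives \eqref{total}. Finally, $\w\ge y(T)$ by Lemma~\ref{lem-exist}, which
proves the assertion on positivity. \hfill$\Box$

\begin{remark}\label{rem-init}
Suppose that $\{z_0>0\}$ has positive area and that $\JUMP{u_0}\in\cG$ on it.
Then no energetic solution exists. Indeed, semistability would force $z(t)=0$
for all $t>0$. Theorem~\ref{th:energy} and \eqref{parts} would give
\eqref{mech} with the surface dissipation
$\int_{\GC}z_0\alpha_0(\JUMP{u_0})$. On the other hand, \eqref{total} and
\eqref{heat} would give it with the strictly smaller value
$\int_{\GC}z_0a_1(\JUMP{u_0})$.
\end{remark}

\section{Proof of Theorem \ref{th:non}}\label{sec-non}

We localize the energy balance with an unbounded weight. The heat equation and
the momentum equation scale differently in time, so they need different
weights. For an iterated logarithm, the two weights differ by a bounded
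function.

Let $(u,z,\w)$ be an energetic solution. Take $x_0=0$ and a ball $B\Subset O$
centered there, and put $Q_B:=(0,T)\times B$.

\smallskip\noindent\textbf{Step 1: integrability.}
Since $\bbB\ne0$, \eqref{reg-u} gives $\theta\in L^2(Q_B)$. Hence
$\sigma\in L^2(Q_B)$ and $R:=R(v,\theta)\in L^1(Q_B)$. The upper bound on $\cv$
gives $\w\in L^{2/\omega}(Q_B)$. Put $\gamma:=3\mu-1$. Since \eqref{threshold}
fails and $\omega\ge1$, we have $0<\gamma\le3$ and
$p:=\mu+\frac23=\frac{3+\gamma}3\le\frac2\omega$. With
$\widehat\cK(\w):=\int_0^\w\cK(s)\dd s$, it follows that
\begin{equation}\label{integr}
\w\in L^p(Q_B),\quad p'=\frac{3+\gamma}\gamma,\qquad
\widehat\cK(\w)\in L^{p/\mu}(Q_B),\quad
\Big(\frac p\mu\Big)'=\frac{3+\gamma}2 .
\end{equation}

\noindent\textbf{Step 2: the weights.}
Let $\ell(s):=\log(3+1/s)$. Fix $\chi\in C_c^\infty([0,T)\times B)$ with
$0\le\chi\le1$ and $\chi=1$ near $(0,0)$. For $\beta\in\{\gamma,2\}$ and
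$0<\eps<1$, set
\[
d_\beta:=\big(|x|^4+(t+\eps)^{4/\beta}\big)^{1/4},\qquad
\psi_\beta:=\chi\log\ell(d_\beta)\ge0 .
\]
All bounds below are uniform in $\eps$. Since $\beta\le4$, we have
$|\partial_td_\beta|\le Cd_\beta^{1-\beta}$, $|\nabla d_\beta|\le1$ and
$|\nabla^2d_\beta|\le C/d_\beta$. Therefore
\begin{equation}\label{psi}
|\partial_t\psi_\beta|\le\frac C{d_\beta^{\,\beta}\,\ell(d_\beta)},\qquad
|\nabla^k\psi_\beta|\le\frac C{d_\beta^{\,k}\,\ell(d_\beta)}\quad(k=1,2).
\end{equation}
The set $\{d_\gamma<s\}\cap Q_B$ has measure at most $Cs^{3+\gamma}$. Sum over
the dyadic shells $d_\gamma\approx2^{-i}$, and use $\sum_ii^{-q}<\infty$ for
$q>1$. This gives
\begin{equation}\label{psi-gamma}
\|\partial_t\psi_\gamma\|_{L^{(3+\gamma)/\gamma}(Q_B)}
+\|\nabla^2\psi_\gamma\|_{L^{(3+\gamma)/2}(Q_B)}\le C .
\end{equation}
Both $\ell(d_\gamma)$ and $\ell(d_2)$ are comparable to
$\min\{\ell(|x|),\ell(t+\eps)\}$, so
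\begin{equation}\label{psi-diff}
|\psi_\gamma-\psi_2|\le C .
\end{equation}

\noindent\textbf{Step 3: the enthalpy equation.}
Take $w=\psi_\gamma$ and $t=T$ in \eqref{heat}. The matrix $\widehat\cK(\w)$ is
a Lipschitz $C^1$ function of $(1+\w)^\mu$, so the flux term can be integrated
by parts. By \eqref{integr} and \eqref{psi-gamma},
\[
\int_B\w_0\psi_\gamma(0)+\int_{Q_B}R\psi_\gamma
=-\int_{Q_B}\big(\w\,\partial_t\psi_\gamma
+\widehat\cK(\w){:}\nabla^2\psi_\gamma\big)\le C .
\]
By \eqref{psi-diff}, we may replace $R\psi_\gamma$ by $R\psi_2$ in this bound.
Now $R=\sigma{:}e(v)-\bbC e(u){:}e(v)$. The function $\bbC e(u){:}e(v)$ belongs
to $L^2(0,T;L^1(B))$, and $\psi_2\le\log\ell(\sqrt t)\in L^2(0,T)$. Hence
\begin{equation}\label{non-1}
\int_B\w_0\psi_\gamma(0)+\int_{Q_B}\sigma{:}e(v)\,\psi_2\le C .
\end{equation}

\noindent\textbf{Step 4: the momentum equation.}
By \eqref{mom}, $\varrho\dot v=\Div\sigma+F$ in $L^2(H^{-1}(B))$ and
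$\varrho v(0)=\varrho v_0$. We may therefore test by
$\psi_2v\in L^2(H_0^1(B))$. This gives
\[
\int_{Q_B}\sigma{:}e(v)\,\psi_2=\frac\varrho2\int_B|v_0|^2\psi_2(0)
+\int_{Q_B}\Big(\frac\varrho2|v|^2\partial_t\psi_2-\sigma v\cdot\nabla\psi_2
+F\cdot v\,\psi_2\Big).
\]
By \eqref{psi} and the definition of $\psi_2$, we have
$|\partial_t\psi_2|\le C|x|^{-2}$ and $\psi_2+|\nabla\psi_2|\le C|x|^{-1}$.
Hardy's inequality $\|v/|x|\|_{L^2(B)}\le C\|v\|_{H^1(B)}$ then bounds the last
integral. Together with \eqref{non-1},
\[
\int_B\w_0\psi_\gamma(0)+\frac\varrho2\int_B|v_0|^2\psi_2(0)\le C .
\]
As $\eps\to0$, both weights tend to $\chi(0,x)\log\ell(|x|)$. Fatou's lemma
gives \eqref{necessary}. Integration in polar coordinates shows that the stated
example is integrable and violates \eqref{necessary}. \hfill$\Box$

\begin{remark}
The square integrability of $\theta$ was taken from \eqref{reg-u}, and it was
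used only on $Q_B$. If $\bbB$ is invertible, as for isotropic thermal
expansion, it follows from the momentum equation as soon as
$\varrho\ddot u\in L^2(H^{-1}(B))$. Indeed, then
$\nabla\theta\in L^2(H^{-1}(B))$, and Ne\v cas' inequality applies because
$\theta\in L^\infty(L^1(B))$. For $\varrho=0$ the condition is void. For
$\varrho>0$ it is the counterpart of the regularity of $\ddot u$ asserted in
\cite{RR2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} J.~Ahn, D.E.~Stewart, Dynamic frictionless contact in linear
viscoelasticity. \emph{IMA J. Numer. Anal.} 29 (2009), 43--71.

\bibitem{BlG} D.~Blanchard, O.~Guib\'e, Existence of a solution for a nonlinear
system in thermoviscoelasticity. \emph{Adv. Differential Equations} 5 (2000),
1221--1252.

\bibitem{BG} L.~Boccardo, T.~Gallou\"et, Non-linear elliptic and parabolic
equations involving measure data. \emph{J. Funct. Anal.} 87 (1989), 149--169.

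\bibitem{BF} H.~Brezis, A.~Friedman, Nonlinear parabolic equations involving
measures as initial conditions. \emph{J. Math. Pures Appl.} 62 (1983), 73--97.

\bibitem{CET} P.~Constantin, W.~E, E.S.~Titi, Onsager's conjecture on the
energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.}
165 (1994), 207--209.

\bibitem{DL} R.~Dautray, J.-L.~Lions, \emph{Mathematical Analysis and Numerical
Methods for Science and Technology}, Vol.~5. Springer, 1992.

\bibitem{EJK} C.~Eck, J.~Jaru\v sek, M.~Krbec, \emph{Unilateral Contact
Problems: Variational Methods and Existence Theorems}. Chapman \& Hall/CRC,
2005.

\bibitem{HS} J.W.~Hutchinson, Z.~Suo, Mixed mode cracking in layered materials.
\emph{Adv. Appl. Mech.} 29 (1992), 63--191.

\bibitem{KPR} M.~Kru\v z\'\i k, C.G.~Panagiotopoulos, T.~Roub\'\i\v cek,
Quasistatic adhesive contact delaminating in mixed mode and its numerical
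treatment. \emph{Math. Mech. Solids} 20 (2015); arXiv:1309.7150.

\bibitem{PS02} A.~Petrov, M.~Schatzman, Visco\'elastodynamique
monodimensionnelle avec conditions de Signorini. \emph{C. R. Math. Acad. Sci.
Paris} 334 (2002), 983--988.

\bibitem{PS09} A.~Petrov, M.~Schatzman, Mathematical results on existence for
viscoelastodynamic problems with unilateral constraints. \emph{SIAM J. Math.
Anal.} 40 (2009), 1882--1904.

\bibitem{RR1} R.~Rossi, T.~Roub\'\i\v cek, Thermodynamics and analysis of
rate-independent adhesive contact at small strains. \emph{Nonlinear Anal.} 74
(2011), 3159--3190.

\bibitem{RR2} R.~Rossi, T.~Roub\'\i\v cek, Adhesive contact delaminating at
mixed mode, its thermodynamics and analysis. \emph{Interfaces Free Bound.} 15
(2013), 1--37; arXiv:1110.2794.

\bibitem{RT} R.~Rossi, M.~Thomas, From adhesive to brittle delamination in
visco-elastodynamics. \emph{Math. Models Methods Appl. Sci.} 27 (2017);
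arXiv:1605.09566.

\bibitem{Rou09} T.~Roub\'\i\v cek, Thermo-visco-elasticity at small strains
with $L^1$-data. \emph{Quart. Appl. Math.} 67 (2009), 47--71.

\bibitem{Rou10} T.~Roub\'\i\v cek, Thermodynamics of rate-independent processes
in viscous solids at small strains. \emph{SIAM J. Math. Anal.} 42 (2010),
256--297.

\bibitem{Rou19} T.~Roub\'\i\v cek, A general thermodynamical model for adhesive
frictional contacts between viscoelastic or poro-viscoelastic bodies at small
strains. \emph{Interfaces Free Bound.} 21 (2019); arXiv:1906.04018.

\bibitem{Ryc} V.S.~Rychkov, On restrictions and extensions of the Besov and
Triebel--Lizorkin spaces with respect to Lipschitz domains. \emph{J. London
Math. Soc. (2)} 60 (1999), 237--257.

\bibitem{Sca} R.~Scala, A weak formulation for a rate-independent delamination
evolution with inertial and viscosity effects subjected to unilateral
constraint. \emph{Interfaces Free Bound.} 19 (2017), 79--107.

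\bibitem{SS} R.~Scala, G.~Schimperna, A contact problem for viscoelastic bodies
with inertial effects and unilateral boundary constraints. \emph{European J.
Appl. Math.} 28 (2017); arXiv:1507.05837.

\bibitem{Ste07} D.E.~Stewart, Differentiating complementarity problems and
fractional index convolution complementarity problems. \emph{Houston J. Math.}
33 (2007), 301--322.

\bibitem{Ste09} D.E.~Stewart, Energy balance for viscoelastic bodies in
frictionless contact. \emph{Quart. Appl. Math.} 67 (2009), 735--743;
Corrigendum, ibid.\ 69 (2011), 203--204.

\bibitem{Win} M.~Winkler, Global solvability and stabilization in
multi-dimensional small-strain nonlinear thermoviscoelasticity.
arXiv:2602.05964 (2026).

\end{thebibliography}
\end{document}
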